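# The spin glass on the fixed connectivity hypercube has the Bethe lattice free energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Ising spin glass on a random $z$-regular spanning subgraph of the $D$-dimensional hypercube. For even $z$ and at every temperature, we prove that its free energy converges as $D\to\infty$ to that of the random $z$-regular graph, given by the Mézard–Parisi formula. The plaquette Monte Carlo used to generate these graphs was conjectured to reach all of them. We show that it does not, but that it reaches enough of them for the result to hold in its equilibrium ensemble.

## 1. Introduction

Spin glasses on sparse random graphs [3] have a finite coordination number, but no geometry. In order to introduce a distance, Fernández, Martín-Mayor, Parisi and Seoane placed the spins on the nodes of a $D$-dimensional hypercube, and kept exactly $z$ of the $D$ links at each node [1,2]. Their simulations, with $z=6$, use this model as a mean field system in which a coherence length can be measured.

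Two points on which this use rests were left open. The first is that the statics becomes that of the Bethe lattice for large $D$. The argument in [1] is that short loops disappear. However, in the spin glass phase it is the long loops that carry the frustration, and those of the hypercube are unlike those of a random graph. The second point concerns the graphs. They were generated by a Markov chain of plaquette transformations, which was conjectured to reach every $z$-regular subgraph when $z$ is even.

The rigorous theory has advanced considerably since then. The Mézard–Parisi upper bound [4] has been matched by a lower bound for Poissonian graphs without geometry [5,6]. A variational formula of another type is known for random regular graphs [7]. Diluted models with geometry have been treated in the Kac limit, under a positivity condition on the interaction [8], and on general sparse graphs at high temperature [9]. Positivity fails on bipartite lattices. This obstacle has been overcome for Gaussian models whose connectivity diverges [10], and the *undiluted* hypercube is now known to have the Sherrington–Kirkpatrick free energy (see [11] and references therein). None of these results reaches the low temperature phase of a bipartite lattice with finite, fixed connectivity.

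Here we settle both points. The model and the results are presented in Section 2, and Section 3 deals with the plaquette transformations. In Section 4 we replace the constraint on the connectivity by a gas of dimers. Its free energy is bounded from above in Section 5 and from below in Section 6. Two technical ingredients are proved in the appendices.

Several ideas are borrowed. The concavity in Appendix A is the diluted analogue of the key property found in [10]. The maximization over perturbations comes from [13], and the interpolation is adaptive in the sense of [14]. The lower bound follows the scheme of [15], with nodes removed rather than added, as in [12]. Appendix B combines pinning [16] with an average over the levels of an auxiliary hierarchy, a device also used in [6,11].

## 2. The hypercube model

### 2.1 Fixed connectivity graphs

It costs nothing to work on any simple $D$-regular graph with $N$ nodes, which we call the *host*. For the hypercube $Q_D$, $N=2^D$. All limits are taken as $D\to\infty$ at fixed $z$.

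A *$z$-factor* $\Gamma$ is a set of links of the host that contains exactly $z$ links at each node. The energy of the Ising spins is $-\sum_{xy\in\Gamma}J_{xy}\sigma_x\sigma_y$. The couplings are i.i.d., symmetric, integrable and independent of $\Gamma$. With $\theta=\tanh\beta J$,

$$\log Z=N\log2+\sum_{xy\in\Gamma}\log\cosh\beta J_{xy}+X,\qquad X=\log\Big[2^{-N}\sum_\sigma\prod_{xy\in\Gamma}(1+\theta_{xy}\sigma_x\sigma_y)\Big].\tag{1}$$

We say that a random $z$-factor has *full entropy* if its Shannon entropy satisfies

$$S(\Gamma)\ge N\Sigma_D-o(N),\qquad \Sigma_D=\frac z2\log\frac{zD}{e}-\log z!\,.$$

A *plaquette transformation*, or flip, acts on a square of $Q_D$ whose only active links are two parallel ones. It replaces them by the other two. The chain of [1] starts with directions $1,\dots,z$ active everywhere. Since the chain is symmetric, its equilibrium law is uniform on the reachable factors. We call this law the *plaquette ensemble*.

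### 2.2 The Mézard–Parisi functional

Fix exponents $0<\zeta_1\le\dots\le\zeta_L\le1$. Consider a random path with $L$ steps, or *levels*, each with finitely many outcomes. Let $\mathbb E_j$ be the expectation given the first $j$ steps. The nested average of a function $F$ of the path is defined by

$$\mathcal N_LF=F,\qquad \mathcal N_{j-1}F=\zeta_j^{-1}\log\mathbb E_{j-1}\,e^{\zeta_j\mathcal N_jF}.$$

A *cavity spin* $\tau$ is such a random path together with a function of it with values in $[-1,1]$. Different cavity spins in a formula use independent paths. A *trial law* $\pi$ is a finitely supported probability on cavity spins. The site and link terms are

$$\psi(\pi)=\mathbb E\,\mathcal N_0\log\Big[\frac12\sum_{\sigma=\pm1}\prod_{i=1}^z(1+\theta_i\sigma\tau_i)\Big],\qquad b(\pi,\pi')=\mathbb E\,\mathcal N_0\log(1+\theta\tau\tau').$$

Here $\mathbb E$ averages over the couplings and over independent draws $\tau_i,\tau\sim\pi$ and $\tau'\sim\pi'$. We extend $b$ bilinearly, and put

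$$\mathcal P(\pi)=\psi(\pi)-\tfrac z2\,b(\pi,\pi),\qquad \mathcal P^*=\inf_{L,\zeta,\pi}\mathcal P(\pi).$$

### 2.3 Results

**Theorem 1.** *Let $z$ be even and $0<\beta<\infty$. For any sequence of hosts with $D\to\infty$, and any random $z$-factors of full entropy,*

$$\frac1N\log Z\longrightarrow\log2+\frac z2\,\mathbb E\log\cosh\beta J+\mathcal P^*\qquad\text{in }L^1.\tag{2}$$

**Theorem 2.** *Let $z\ge2$.*

1. *If $D=z2^k$ with $k\ge2$, some $z$-factor of $Q_D$ admits no flip. Hence the plaquette chain is not ergodic.*
2. *The uniform $z$-factor of a bipartite host has full entropy.*
3. *The plaquette ensemble has full entropy.*

The random $z$-regular graph is the uniform factor of the complete graph, and has full entropy by the enumeration of [17]. This gives the statement we were seeking.

**Corollary 3.** *For even $z$, the hypercube model has the same limiting free energy and ground state energy per spin as the random $z$-regular graph. This holds in both the uniform and the plaquette ensembles. For $J=\pm1$, the limit takes the paramagnetic value ($\mathcal P^*=0$) if and only if $(z-1)\tanh^2\beta\le1$.*

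Indeed, $\log Z/(\beta N)$ is within $(\log 2)/\beta$ of minus the ground state energy per spin. For the last claim, the constant cavity spin $\tau\equiv\epsilon$ gives

$$\mathcal P=\tfrac z4\theta^2\epsilon^4\,[1-(z-1)\theta^2]+O(\epsilon^6),$$

which is negative for small $\epsilon$ when $(z-1)\theta^2>1$. Otherwise, work on the random regular graph. There $\mathbb E_Je^X=1$, while $\mathbb E_Je^{2X}$ is the normalized partition function of a ferromagnet with $\tanh\beta'=\theta^2$. This is $e^{o(N)}$ with high probability when $(z-1)\theta^2\le1$ [18]. The Paley–Zygmund inequality and Azuma's inequality in the couplings then give $X=o(N)$.

Both sides of (2) change by at most $C\beta\,\mathbb E|J-J'|$ when $J$ is replaced by $J'$. We thus assume from now on that $J$ takes finitely many values. Adding one link then changes $X$ by at most $A_1=\max|\log(1\pm\theta)|$.

## 3. The graphs generated by plaquette transformations

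### 3.1 Frozen graphs

Perfect matchings with no flippable plaquette are familiar in dimer dynamics [19]. We need an explicit one. Label the directions of $Q_{2^k}$ by the field $\mathbb F_{2^k}$, and fix $c\ne0,1$ in it. Let $s(x)$ be the sum of the labels of the nonzero coordinates of $x$. Match each even node $x$ along the direction $c\,s(x)$.

An odd node $y$ is reached along the unique $i$ with $i=c\,(s(y)+i)$, so the matching is perfect. The two even nodes of a plaquette have different values of $s$. Hence no plaquette contains two parallel links of the matching.

Now split the $z2^k$ directions of $Q_D$ into groups of $z$, and project onto $Q_{2^k}$ by taking the parity of each group. The preimage of the matching is a $z$-factor. A plaquette within one group has four active links or none, and any other plaquette projects onto a plaquette. This proves part 1 of Theorem 2.

### 3.2 Counting the factors

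Part 2 follows from Schrijver's splitting argument [20]. Delete fewer than $z$ perfect matchings from the host, so that its degree is $D'=zk$. At each node, split the links at random into $z$ groups of size $k$, and regard each group as a node.

The new graph is bipartite and $k$-regular. By the van der Waerden permanent inequality, it has at least $(k/e)^{zN/2}$ perfect matchings. They are distinct $z$-factors of the host. A given factor appears among them with probability at most $[k^z/\binom{D'}z]^N$. The number of factors is therefore at least

$$(k/e)^{zN/2}\binom{D'}z^Nk^{-zN}=e^{N\Sigma_D-o(N)}.$$

### 3.3 The reachable factors

Write $Q_D=G\times Q_{z+2}\times Q_m$, with $m=2^k-1$ of order $\sqrt D$. The cube $G$ contains the directions $1,\dots,z$. Name the directions of $Q_{z+2}$ as $0,*,1',\dots,z'$.

The Hamming code in $Q_m$ has density $1/(m+1)$, and is adjacent to every other node. Call a copy of $G$ *auxiliary* if its $Q_m$ coordinate is in the code, and *working* otherwise. In the auxiliary region, flip all the $(i,i')$ plaquettes, so that the active directions become $1',\dots,z'$. We call this the rest state.

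We shall show that the factor in any working copy can be changed into any other factor of $G$, with the auxiliary region returning to rest. By Section 3.2, the entropy per node is then at least $\frac m{m+1}\Sigma_{D-m-z-2}-o(1)=\Sigma_D-o(1)$. This proves part 3.

Fix a working copy and an adjacent auxiliary one. Let $\mathsf A\simeq G\times Q_1$ be spanned by the latter and the direction $*$, and let $\mathsf A'=\mathsf A+e_0$.

**Double links.** A link absent from $\mathsf A$ and $\mathsf A'$ can be activated in both, as long as the degrees within them stay at most 2. At each of its two ends, flip one of the plaquettes $(0,1')$, $(0,2')$ that has not been used there. This activates the two rungs joining $\mathsf A$ to $\mathsf A'$, and one more flip turns them into the double link. The reverse flips erase a double link.

**Deforming a cycle.** We store an oriented simple cycle of $G\times Q_1$ by activating its even-to-odd links in $\mathsf A$ and its odd-to-even links in $\mathsf A'$. We can add to it the oriented boundary of a plaquette, provided that the result is again a simple cycle or is empty. Indeed, each odd-to-even side of the plaquette is either active in $\mathsf A$ or absent from both layers. In the latter case, create it as a double link. The other two sides are absent from $\mathsf A$. Flip the plaquette in $\mathsf A$, and erase any double links.

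**Erasing a cycle.** Suppose that a cycle $v_0v_1\dots$ is stored in $G\times\{0\}$. Let $\gamma(v)$ be the path from $v_0$ to $v$ in $G\times\{1\}$ that changes the coordinates in increasing order. At stage $t$, the stored cycle climbs at $v_0$, follows $\gamma(v_t)$, descends at $v_t$, and then follows the rest of the original cycle.

One plaquette lifts the link $v_tv_{t+1}$. Further plaquettes commute this step backwards, until it takes its place in $\gamma(v_{t+1})$ or cancels the step in the same direction. All the intermediate cycles are simple, and the last one is empty.

**Changing the working copy.** Two factors of $G$ differ by simple alternating cycles, so it suffices to switch one such cycle. Create its active links as double links. Flip each of them, in $\mathsf A$, against its counterpart in the working copy. Every node of the cycle now has a rung between the two copies. Flip these rungs in pairs along the other links of the cycle. The working copy has been switched, and the cycle is left stored in $\mathsf A,\mathsf A'$, where we erase it.

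## 4. A dimer ensemble

### 4.1 Definition

Give each node $x$ a set of $z$ half-links $h=(x,i)$, and write $\sigma_h=\sigma_x$. Let $W$ be the adjacency matrix divided by $D$, and put $w_{hh'}=W_{xy}/z$ for $h$ at $x$ and $h'$ at $y$.

A configuration is a matching of half-links, not necessarily perfect, with a value of $\theta$ on each link. Each link has weight $\lambda w_{hh'}\Pr(\theta)$, where $\lambda>0$. With $X$ as in (1), define

$$\Xi_\kappa=\sum_{\text{configurations}}\text{weight}\times e^{\kappa X}.$$

Let $\rho\in(0,1)$ solve $\rho(1+\lambda\rho)=1$, and let $\delta_0$ be the point mass at $\tau\equiv0$. We put

$$q=1-\rho=\lambda\rho^2,\qquad \phi=-z\log\rho-\tfrac{zq}2,\qquad \pi_q=\rho\,\delta_0+q\,\pi,$$

$$\mathcal P_q(\pi)=\psi(\pi_q)-\tfrac{zq}2\,b(\pi,\pi),\qquad\mathcal P_q^*=\inf\mathcal P_q .$$

**Proposition 4.** *Let $z$ be even. For every trial law $\pi$ and all sufficiently small $\kappa>0$,*

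$$\phi+\kappa\mathcal P_q^*-C\kappa^2\le\liminf\frac{\log\Xi_\kappa}N\le\limsup\frac{\log\Xi_\kappa}N\le\phi+\kappa\mathcal P_q(\pi)+C\kappa^2 .$$

Here and in Sections 4–6, $C$ and the $O(\cdot)$ terms depend only on $z$, $\lambda$ and the law of $\theta$.

### 4.2 Back to fixed connectivity

Let us first deduce Theorem 1. We denote by $\mathbb P_\lambda$ the dimer measure at $\kappa=0$.

**Concentration.** The dimer measures with and without a half-link $h$ can be coupled so that they differ by at most $\lambda$ links on average. Indeed, $h$ is unmatched with probability at least $1/(1+\lambda)$, and then the two coincide. If $h$ is matched to $h'$, the rest is the dimer measure without $h$ and $h'$. By induction on the number of half-links, the mean distance is at most $\frac\lambda{1+\lambda}(1+\lambda)=\lambda$.

Revealing the half-links one by one therefore gives a martingale for $X$ with increments at most $2A_1(1+\lambda)$. Hence

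$$\log\mathbb E_\lambda e^{t(X-\mathbb E_\lambda X)}\le Ct^2N\qquad(t\in\mathbb R).\tag{3}$$

Since $|X|\le CN$, letting $\kappa\to0$ in Proposition 4 gives $N^{-1}\log\Xi_0\to\phi$. Then (3) and the same proposition give $N^{-1}\mathbb E_\lambda X\to\mathcal P_q^*$.

**Relative entropy.** Assign the links of $\Gamma$ to half-links uniformly at random. This yields a perfect matching $\tilde M$ with $S(\tilde M)\ge n\log(zD/e)-o(N)$, where $n=zN/2$. Keep each of its links with probability $q$, and call the result $M$. Then

$$S(M)=S(\tilde M)-n(q\log q+\rho\log\rho)-S(\tilde M|M).$$

A graph with degrees $d_v$ has at most $\prod_v(d_v!)^{1/2d_v}$ perfect matchings (the Kahn–Lovász bound [21]). A half-link left free by $M$ has on average at most $\rho zD+1$ free neighbors. Since $(d!)^{1/d}\sim d/e$, Jensen's inequality gives $S(\tilde M|M)\le n\rho\log(\rho zD/e)+o(N)$.

The relative entropy of $M$ with respect to $\mathbb P_\lambda$ is therefore

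$$\log\Xi_0-nq\log\frac\lambda{zD}-S(M)\le nq\log\frac q{\lambda\rho^2}+o(N)=o(N).$$

The couplings have the same law on both sides and do not contribute. By the entropy inequality and (3),

$$\mathbb E|X(M)-\mathbb E_\lambda X|\le t^{-1}\big(o(N)+\log2+Ct^2N\big)\qquad\text{for every }t>0.$$

Thus $X(M)/N\to\mathcal P_q^*$ in $L^1$. Finally, $\mathbb E|X(\Gamma)-X(M)|\le A_1\rho n$ and $|\mathcal P_q^*-\mathcal P^*|\le2zA_1\rho$. Letting $\lambda\to\infty$, so that $\rho\to0$, proves Theorem 1.

### 4.3 The enlarged system

In order to prove Proposition 4, we embed the dimers in a hierarchy with

$$L=N,\qquad\zeta_j=\max(\kappa,j/L).\tag{4}$$

Fix $A\ge A_1$. A *field* $f$ is a random path together with two functions $f(\pm1)$ of it, bounded by $A$. It *starts after $s$* if its first $s$ steps are trivial. We write $f_y=f(\sigma_y)$, using a fresh copy of the path at each occurrence. Fix $\epsilon>0$ and a family of $R$ fields, called *tests*. The enlarged system is built as follows.

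- At level 0 we choose the dimers. An unmatched half-link $h$ has three options. It may stay empty, with weight 1. It may carry a cavity spin, that is, a term $\log(1+\theta\sigma_h\tau)$, with weight $\nu_h(\tau)\Pr(\theta)$. Or it may carry a test $g_h$, with weight $\epsilon e^{u_{h,g}}$.
- At each level $j\ge1$, all the attached paths make one step. Afterwards, if $j<L$, with probability $\epsilon$ we draw a node $y$ and a test $g$ uniformly. We attach $g_y$ if $g$ starts after $j$. We call this a *probe*.
- The $N$ spins are drawn uniformly at level $L$.

Let $H$ be the sum of all the attached terms and of the link terms $\log(1+\theta\sigma_h\sigma_{h'})$. Put $X_j=\mathcal N_jH$, and

$$\Xi=\sum_{\text{level }0}\text{weight}\times e^{\kappa X_0},\qquad\Phi=\max_u\,(\log\Xi-|u|^2).$$

Let $\mathbb Q$ be the law in which level 0 is drawn proportionally to its term in $\Xi$, and step $j$ is reweighted by $e^{\zeta_j(X_j-X_{j-1})}$. *From now on, expectations and nested averages over the system refer to $\mathbb Q$.* With this convention, adding a term $F$ to $H$ adds $\mathcal N_jF$ to $X_j$.

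Let $I_{h,g}$ indicate that $h$ carries $g$ at level 0. We call the system *$C_0$-regular* if $0\le u_{h,g}\le1/2$ and the covariance matrix of the $I_{h,g}$ has operator norm at most $C_0$. At a maximizer in $\Phi$, the first and second order conditions read $2u=\mathbb EI$ and $\operatorname{Cov}I\preceq2$. The system is thus 2-regular there.

Bounding each test by $\pm A$ shows that tests and probes change the value by at most $C_A\epsilon RN$. Without them, and for $\nu=0$, we have $\Xi=\Xi_\kappa$.

Given level 0, the continuation of the system, labeled by $\sigma_h$, is a cavity spin $\tau_h$. Let $a_h$ indicate that $h$ is empty, and define the measure $p_h=\mathbb E[a_h\delta_{\tau_h}]$, of mass $\rho_h=\mathbb Ea_h$. The next statement, proved in Appendix B, says that these cavity spins behave as independent ones.

**Proposition 5.** *Fix $\kappa,A,r_0,C_0$ and $\delta>0$. There is a family of tests, of size $R$ independent of $N$, with the following property. For every sufficiently small $\epsilon$ there is $\eta>0$ such that, for large $N$, every $C_0$-regular system satisfies*

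$$\operatorname{Av}\Big|\mathbb E\Big[a_{h_1}\cdots a_{h_r}e^{\kappa\mathcal N_0F(\sigma_{h_1},\dots,\sigma_{h_r})}\Big]-\int e^{\kappa\mathcal N_0F(\tau_1,\dots,\tau_r)}\,dp_{h_1}\cdots dp_{h_r}\Big|\le\delta$$

*for all $r\le r_0$ and $|F|\le A$. The average is over independent half-links $h_i$, where the laws of $h_2,\dots,h_r$ give each node a probability at most $\eta$. The matrix $W$ and the weights $\nu$ are arbitrary.*

We shall take $\delta=\kappa^2$, and $\epsilon$ so small that $C_A\epsilon R\le\kappa^2$. We also need the bilinear form

$$\mathcal K(p,p')=\iint\mathbb E_\theta\,e^{\kappa\mathcal N_0\log(1+\theta\tau\tau')}\,dp\,dp'.$$

On probability measures it equals $1+\kappa b+O(\kappa^2)$.

## 5. The upper bound

The usual interpolation needs $W$ to be positive semidefinite. We use instead the following property, proved in Appendix A.

**Lemma 6.** *For even $z$ and fixed exponents, $\psi$ is concave. Moreover, $b(\pi-\pi',\pi-\pi')\le0$ for all trial laws $\pi,\pi'$.*

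Fix a trial law $\pi$ whose exponents are at least $\kappa$. Move its step with exponent $\zeta$ to level $\lceil\zeta L\rceil$. By property (P1) of Appendix B, this changes $\mathcal P_q(\pi)$ by $o(1)$. We may thus assume that $\pi$ uses the exponents (4).

Join $z-1$ cavity spins drawn from $\pi_q$ to a new spin. Reweight their joint path by this star, as in the definition of $\mathbb Q$, and label it by the magnetization of the new spin. The result is a cavity spin, whose law we call $\pi_*$. Adding the $z$-th leg adds exactly one link term, so the derivative of $\psi$ at $\pi_q$ is $z\,b(\cdot,\pi_*)$. By concavity, every trial law $\hat\nu$ satisfies

$$\psi(\hat\nu)-z\,b(\hat\nu,\pi_*)\le\psi(\pi_q)-zq\,b(\pi,\pi_*).\tag{5}$$

Now let the fugacity be a variable $t\in[0,\lambda]$, and put $p_*=\rho\pi_*$. We follow the quantity

$$U(t,\nu)=\Phi(t,\nu)-\sum_h\mathcal K(\nu_h,p_*).$$

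Differentiating $\Xi$ amounts to inserting a link or a cavity spin on empty half-links. At the maximizing $u$, Proposition 5 with $r=2$ applies for large $D$. It gives the first of the following identities, while the second is exact:

$$\partial_t\log\Xi=\frac12\sum_{h,h'}w_{hh'}\mathcal K(p_h,p_{h'})+O(\kappa^2N),\qquad \frac{\partial\log\Xi}{\partial\nu_h(\tau)}=\mathcal K(\delta_\tau,p_h).$$

Starting from $(\lambda,0)$, we decrease $t$ by $dt$ and increase each $\nu_h$ by

$$d\nu_h=\frac12\Big(\sum_{h'}w_{hh'}p_{h'}+p_*\Big)dt .$$

The matrix $w$ is symmetric and stochastic. Therefore all the terms that contain the unknown $p_h$ cancel in the variation of $U$ at fixed $u$. What remains is $-\frac{zN}2\mathcal K(p_*,p_*)\,dt+O(\kappa^2N)\,dt$. Maximizing again over $u$ can only increase $U$.

We iterate down to $t=0$. At fixed $N$ the second derivatives along these moves are bounded, so the discretization error vanishes with $dt$. We obtain

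$$U(\lambda,0)\le U(0,\nu)+\frac{zN\lambda}2\mathcal K(p_*,p_*)+O(\kappa^2N).\tag{6}$$

The final measure $\nu_h=\nu_x$ is the same for the $z$ half-links of a node, and has mass $|\nu_x|\le\lambda$.

At $t=0$, once the tests and probes are dropped, the nodes are independent. Put $\hat\nu=(\delta_0+\nu_x)/(1+|\nu_x|)$ and $v=\rho(1+|\nu_x|)$. The contribution of $x$ to $U(0,\nu)$ is

$$-z\log\rho-zq+z(\log v-v+1)+\kappa\big[\psi(\hat\nu)-zv\,b(\hat\nu,\pi_*)\big]+O(\kappa^2).$$

In the range of $v$, we have $\log v-v+1\le-c(v-1)^2$ with $c=c(\lambda)>0$. Hence, for an upper bound, we may set $v=1$ at a cost $O(\kappa^2)$. Inserting (5) in (6),

$$\frac{\log\Xi_\kappa}N\le\phi+\kappa\Big[\mathcal P_q(\pi)+\frac{zq}2\,b(\pi-\pi_*,\pi-\pi_*)\Big]+O(\kappa^2).$$

The second term in the bracket is nonpositive by Lemma 6. This is the upper bound in Proposition 4.

## 6. The lower bound

### 6.1 Eliminating the nodes

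We remove the nodes one at a time, and reconnect the host so that it stays stochastic. For large $D$, the Lovász local lemma gives a set $V_0$ that contains between $\kappa^2D/2$ and $2\kappa^2D$ neighbors of every node. In particular, $|V_0|\le2\kappa^2N$.

For $V\supseteq V_0$, let $W^V_{xy}$ be the probability that the simple random walk from $x$ makes its first return to $V$ at $y$. This matrix is symmetric and stochastic. Each step enters $V_0$ with probability at least $\kappa^2/2$, so $W^V_{xy}\le2/(\kappa^2D)\to0$. For $x\in V\setminus V_0$ and $V'=V\setminus\{x\}$,

$$W^{V'}_{yy'}=W^V_{yy'}+\frac{W^V_{yx}W^V_{xy'}}{1-W^V_{xx}}.\tag{7}$$

Let $\Phi(V)$ refer to the enlarged system with $\nu=0$, matrix $W^V$, and half-links only on $V$. All $N$ spins and all the probes are kept. We claim that

$$\Phi(V)-\Phi(V')\ge\phi+\kappa\mathcal P_q^*-C\kappa^2.\tag{8}$$

The empty configuration gives $\Phi(V_0)\ge-\kappa^2N$. Summing (8) over the removed nodes then proves the lower bound in Proposition 4.

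### 6.2 The cavity computation

Take the maximizer $u$ for $V'$. Use it also for $V$, with $u=0$ at the node $x$. Regard the two terms in (7) as two kinds of links. The *reference system*, with partition function $\Xi^0$, has only the first kind.

Links of the second kind have total weight at most $z\lambda/2$. The reference system is therefore the $V'$ system conditioned on an event of probability at least $e^{-C}$. Such a conditioning multiplies variances by at most $e^C$, so the reference system is $2e^C$-regular. Below, $\mathbb E$ and $p_h$ refer to it.

Define a probability on its half-links by $\mu(y,i)=W^V_{xy}/[z(1-W^V_{xx})]$. Put $\lambda'=\lambda(1-W^V_{xx})$ and $p=\sum_h\mu(h)p_h$.

A link from a given half-link of $x$ to $h$ has weight $\lambda'\mu(h)$. In $\Xi^V$ we discard the configurations with a test or a loop at $x$. What remains is a star with $r\le z$ legs attached to the reference system.

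There the spin $\sigma_x$ is free, unless a probe hits $x$. This has probability at most $C_A\epsilon$. By (P3) we may therefore average over $\sigma_x$ first, with an error $O(\kappa^2)$. Coinciding legs have vanishing probability. Proposition 5 now gives

$$\frac{\Xi^V}{\Xi^0}\ge\int\mathbb E_\theta\exp\Big\{\kappa\,\mathcal N_0\log\frac12\sum_\sigma\prod_{i=1}^z(1+\theta_i\sigma\tau_i)\Big\}\,d(\delta_0+\lambda p)^{\otimes z}-O(\kappa^2).\tag{9}$$

A link of the second kind has weight $z\lambda'\mu(h)\mu(h')$. Expand $\Xi^{V'}/\Xi^0$ in the number $k$ of such links. The $k$-th term is at most $(z\lambda e^{A_1}/2)^k/k!$, so we may truncate at some $k_0(\kappa)$ with an error $\kappa^2$. We apply Proposition 5 with $r_0=\max(z,2k_0)$ and $A=r_0A_1$. Since nested averages are additive on independent terms,

$$\frac{\Xi^{V'}}{\Xi^0}=\exp\Big[\frac{z\lambda}2\mathcal K(p,p)\Big]+O(\kappa^2).\tag{10}$$

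It remains to control the mass of $p$. Each half-link is empty, carries a test, or is matched. Attaching a link changes $e^{\kappa X_0}$ by a factor $e^{O(\kappa)}$. Proposition 5 with $F=0$ thus yields, for every $h$,

$$\rho_h(1+\lambda\bar\rho_h)=1+O(\kappa),$$

where $\bar\rho_h$ is the average of $\rho_{h'}$ with weights $w_{hh'}$. Equivalently, $\rho_h/\rho=e^{O(\kappa)}/(\rho+q\bar\rho_h/\rho)$. Let $m=\max_h|\log(\rho_h/\rho)|$. Then $m\le\log(\rho+qe^m)+O(\kappa)$, which implies $\rho(1-e^{-m})=O(\kappa)$. Hence $|p|=\rho+O(\kappa)$.

Take logarithms in (9) and (10), and put $\pi=p/|p|$. We find

$$\Phi(V)-\Phi(V')\ge z\log(1+\lambda|p|)-\frac{z\lambda}2|p|^2+\kappa\mathcal P_q(\pi)-O(\kappa^2).$$

The sum of the first two terms is stationary at $|p|=\rho$, where it equals $\phi$. This proves (8).

## 7. Conclusions

For even connectivity, the hypercube model has the free energy and the ground state energy of the Bethe lattice spin glass. Its free energy leaves the paramagnetic branch at the temperature used in [1]. The plaquette algorithm misses some graphs, but this has no effect on these quantities.

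Our results concern equilibrium at zero field. They do not bound the mixing time of the plaquette chain, nor do they identify the optimal trial law. The parity of $z$ enters only through Lemma 6, and we leave the odd case open.

## Appendix A. On the concavity of the site term

Absorb each $\theta_i$ into $\tau_i$. The cavity spins then take values in $(-1,1)$. Their law is linear in $\pi$ and invariant under $\tau\to-\tau$. Only finitely many of them are involved in a convex combination.

Let $v$ be the history of one of these spins up to level $j$, and let $\bar v$ be the same history for the reversed spin. Put $X^\pm(v)=\mathcal N_j\log(1\pm\tau)$. For $z$ histories $v_1,\dots,v_z$, define

$$U=\tfrac12\sum_i(X^++X^-)(v_i),\qquad Y=\tfrac12\sum_i(X^+-X^-)(v_i),$$

$$T=\mathcal N_j\log\Big[\prod_i(1+\tau_i)+\prod_i(1-\tau_i)\Big].$$

Let $\mathcal C_j$ be the closed convex cone generated by the products $\prod_i\chi(v_i)$, with $\chi$ complex and $\chi(\bar v)=\overline{\chi(v)}$. It is closed under multiplication, and $\mathbb E_{j-1}$ maps it into $\mathcal C_{j-1}$. It contains $e^{cU}$ and $e^{icY}$ for real $c$. By Bochner's theorem, it contains every continuous positive definite function of $Y$.

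Two such functions are needed. The first is $(2\cosh y)^{-s}$ for $s>0$, whose Fourier transform is a positive multiple of $|\Gamma((s+ik)/2)|^2$. The second is

$$g_a(y)=2\cosh ay-(2\cosh y)^a\ge0,\qquad0<a<1.$$

It decays at infinity and satisfies $(a^2-\partial_y^2)g_a=4a(1-a)(2\cosh y)^{a-2}$, so its Fourier transform is positive too.

We claim that, for $0<m\le\zeta_{j+1}$ (with $\zeta_{L+1}=1$), the function

$$P_{j,m}=2e^{mU}\cosh mY-e^{mT}$$

is nonnegative and belongs to $\mathcal C_j$. It vanishes for $j=L$ and $m=1$.

Suppose that the claim holds for $m$, and put $\tilde P=e^{-mU}P_{j,m}$. Then $0\le\tilde P<2\cosh mY$, and the binomial series gives, for $0<a<1$,

$$e^{-amU}P_{j,am}=g_a(mY)+\sum_{k\ge1}\Big|\binom ak\Big|\,\tilde P^k\,(2\cosh mY)^{a-k}.$$

So the claim holds for $am$. Next, $2e^{mU}\cosh mY=\prod_ie^{mX^+(v_i)}+\prod_ie^{mX^-(v_i)}$. By independence, $P_{j-1,\zeta_j}=\mathbb E_{j-1}P_{j,\zeta_j}$. This completes the induction.

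At $j=0$ and $m=\zeta_1$ we obtain

$$mT=mU+\log2+\lim_{s\downarrow0}\frac{1-(\cosh mY)^{-s}}s-\sum_{k\ge1}\frac1k\Big(\frac{\tilde P}{2\cosh mY}\Big)^k .$$

The average of $U$ is linear in $\pi$. The average of a generator of $\mathcal C_0$ is $(\mathbb E\chi)^z$, where $\mathbb E\chi$ is linear in $\pi$ and is real by the sign symmetry. For even $z$ this is convex. Hence $\psi=\mathbb ET-\log2$ is concave.

For fixed $|\theta|$, the quadratic form $b(\pi,\pi)$ is the site term for $z=2$ with couplings $\pm\sqrt{|\theta|}$. Its concavity is the second statement of Lemma 6.

## Appendix B. Factorization of the cavity spins

In this appendix, $C$ may depend on $\kappa,A,r_0,C_0$, but not on $L$ or on the system.

### B.1 Nested averages

We use three properties, for functions bounded by a constant.

**(P1)** The nested average is monotone in $F$ and in each exponent. Multiplying all the exponents by $c$ turns $\mathcal N_sF$ into $c^{-1}\mathcal N_s(cF)$. Hence, raising each exponent by a factor at most $1+\gamma$ changes $\mathcal N_sF$ by at most $2\gamma\|F\|_\infty$.

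**(P2)** By Jensen's inequality, $V_j=\mathcal N_jF$ is a bounded supermartingale. For increasing levels $s_k$ we have $\sum_k\mathbb E\operatorname{Var}_{s_k}V_{s_{k+1}}\le C$. Indeed, for $s<t$,

$$\mathbb E\operatorname{Var}_sV_t\le\mathbb E(V_t^2-V_s^2)+2\|F\|_\infty\mathbb E(V_s-V_t),$$

and the right side telescopes.

**(P3)** Let $\mathbb E^F_s$ denote the expectation with density $\exp\sum_{j>s}\zeta_j(V_j-V_{j-1})$. Summation by parts shows that this density lies between $e^{\pm2\|F\|_\infty}$. Differentiating the recursion, the derivative of $\mathcal N_s$ at $F$ in the direction $G$ is $\mathbb E_s^FG$. In particular, $|\mathcal N_sF-\mathcal N_sF'|\le C\,\mathbb E_s|F-F'|$.

The second derivative is $\sum_{j>s}\zeta_j\mathbb E^F_s\operatorname{Cov}^F_{j-1}(\mathbb E^F_jG,\mathbb E^F_jG')$. Summing by parts, it becomes

$$\mathcal Q_s^F(G,G')=\zeta_{s+1}\operatorname{Cov}_s^F(G,G')+\sum_{s<j<L}(\zeta_{j+1}-\zeta_j)\,\mathbb E^F_s\operatorname{Cov}^F_j(G,G').\tag{11}$$

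This is the discrete form of the response identity in [11].

### B.2 Finite families of fields

For each $\gamma>0$ there is a *$\gamma$-net* of $R(\gamma)$ fields, with $R(\gamma)$ independent of $L$, in the following sense. Every field $f$ that starts after $s$ has a counterpart $g$ in the net, also starting after $s$, such that

$$|\mathcal N_s(f_y+F)-\mathcal N_s(g_y+F)|\le\gamma .$$

This holds for all systems, histories and nodes, and for all $|F|\le A$ not involving the paths of $f$ and $g$.

To see this, split the levels into a large fixed number of nearly equal blocks. Make the exponents constant on each block. By (P1) and $\zeta_j\ge\kappa$, this costs at most $\gamma/3$. The steps within a block now merge, and $f$ enters only through its iterated law. This is a law of laws, of bounded depth, on $[-A,A]^2$.

Such laws form a compact space in the iterated Wasserstein distance. The nested average is Lipschitz in that distance, with a factor at most $e^{4A}$ per block. For each possible first block, take a finite set of finitely supported laws that achieves accuracy $\gamma/3$. Place their steps at the ends of the blocks. For $s=L$, use a finite grid of $[-A,A]^2$. Restoring the exponents costs another $\gamma/3$.

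The tests will be a $\gamma$-net of size $R$, with $\gamma$ chosen at the end.

### B.3 Additivity

Let $\mu$ be the law of one of $h_2,\dots,h_r$, and write $\operatorname{Av}$ for the average over two independent nodes $y,y'$ drawn from it. Define

$$\Lambda_s(y,y')=\sup_{f,f'}\big|\mathcal N_s(f_y+f'_{y'})-\mathcal N_sf_y-\mathcal N_sf'_{y'}\big|,\qquad\ell_s=\operatorname{Av}\mathbb E\Lambda_s(y,y'),$$

where the fields start after $s$. Note that $\ell_L=0$.

Fix a node $y'$ and a test $g'$. Follow $V_s=\mathcal N_sg'_{y'}$ for as long as $g'$ starts after $s$. Compare two outcomes at the end of level $s$: the probe $(y,g)$, and no probe. The two values of $V_s$ differ exactly by

$$\Delta_s(y,g)=\mathcal N_s(g_y+g'_{y'})-\mathcal N_sg_y-\mathcal N_sg'_{y'},$$

computed without the probe. Under $\mathbb Q$, the odds of these two outcomes are within $e^{\pm A}$ of their prior value. Apply (P2), treating the probe as a separate step. We get

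$$\frac\epsilon{NR}\sum_s\sum_{y,g}\mathbb E\big[1_{\text{no probe at }s}\,\Delta_s(y,g)^2\big]\le C .$$

A probe occurs at a given level with probability at most $C\epsilon$. Using $L=N$, the bound $\mu_y\le\eta$, the Cauchy–Schwarz inequality and the net property,

$$\bar\ell:=\frac1L\sum_{s=1}^{L}\ell_s\le C\big(\gamma+\epsilon+R^3\sqrt{\eta/\epsilon}\big).\tag{12}$$

### B.4 Covariances

Split the levels $1,\dots,L-1$ into $n\ge6/\kappa$ nearly equal blocks. Choose $s_k$ independently and uniformly in the $k$-th block, and put $s_{n+1}=L$. The exponents equal $\kappa$ up to $s_1$, and vary by at most $C/n$ between consecutive $s_k$.

Let $t$ be a level and let $f$ start after $t$. Put $O_y=\exp(\zeta_t\mathcal N_tf_y)$. Consider the delayed field that tosses a coin at level $t$. With probability $\alpha$ it then follows $f$, and otherwise it vanishes. Averaging the coin replaces this field by

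$$G_y=\zeta_t^{-1}\log(1-\alpha+\alpha O_y)=\alpha(O_y-1)/\zeta_t+O(\alpha^2).$$

A pair of such fields is replaced by $G_y+G_{y'}+O(\alpha^2\Lambda_t)$.

For $s<t$, the mixed difference $\mathcal N_s(G_y+G_{y'})-\mathcal N_sG_y-\mathcal N_sG_{y'}$ is an integral of (11) over functions $F$ of size $O(\alpha)$. By the density bound in (P3), it equals $\alpha^2\zeta_t^{-2}\mathcal Q^0_s(O_y,O_{y'})+O(\alpha^3)$. Therefore

$$|\mathcal Q_s^0(O_y,O_{y'})|\le C\big(\alpha+\mathbb E_s\Lambda_t+\alpha^{-2}\Lambda_s\big).$$

Put $c_s=\operatorname{Av}\mathbb E|\operatorname{Cov}_s(O_y,O_{y'})|$. Then (11) gives

$$\kappa c_s\le\frac1L\sum_{s<j<t}c_j+C(\alpha+\ell_t+\alpha^{-2}\ell_s).$$

Sum this over the at most $3L/n\le\kappa L/2$ levels that precede $t$. The first term on the right is absorbed by the left side. Taking $t=s_{k+1}$ and averaging over the grid, we find that $c_{s_k}$ has mean at most $C(\alpha+n\alpha^{-2}\bar\ell)$. The field $f$ may depend on $t$.

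We need the same control at level 0. Take $t=s_1$, and first let $f=g$ be a test. Since the exponents up to $s_1$ equal $\kappa$, for $h\ne h'$ we have the exact identity

$$\frac{\operatorname{Cov}(I_{h,g},I_{h',g})}{\epsilon^2e^{u_{h,g}+u_{h',g}}}=\mathbb E\big[a_ha_{h'}e^{\kappa\mathcal N_t(g_h+g_{h'})}\big]-\mathbb E[a_hO_h]\,\mathbb E[a_{h'}O_{h'}].$$

The right side is $\operatorname{Cov}(a_hO_h,a_{h'}O_{h'})+O(\mathbb E\Lambda_t)$. By regularity, each row of $\operatorname{Cov}I$ has Euclidean norm at most $C_0$. Passing from tests to a general $f$ costs $C\gamma$. Hence $\operatorname{Av}|\operatorname{Cov}(a_hO_h,a_{h'}O_{h'})|$ has mean at most $C(\gamma+n\bar\ell+\epsilon^{-2}\sqrt\eta)$.

Let $c$ be the larger of these two bounds. For any variable $|B|\le1$ that does not depend on $y$, the Cauchy–Schwarz inequality gives

$$\sum_y\mu_y|\operatorname{Cov}_s(B,O_y)|\le\big(\operatorname{Av}|\operatorname{Cov}_s(O_y,O_{y'})|\big)^{1/2}.\tag{13}$$

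The same holds at level 0, with $a_hO_h$ in place of $O_y$.

### B.5 Decoupling

Fix $h_1,\dots,h_r$. Given $r$ histories $\omega^1,\dots,\omega^r$ up to level $t$, continue them independently, and read $\sigma_{h_i}$ in the $i$-th copy. Let $Y_t(\omega^1,\dots,\omega^r)$ be the resulting nested average of $F$, and put $\bar Y_t(\omega)=Y_t(\omega,\dots,\omega)$. Thus $\bar Y_L=F$.

As a function of $\omega^i$ alone, $Y_t$ has the form $\mathcal N_tf_{h_i}$. The path of the field $f$ is the continuation of the other copies.

By telescoping and (P3),

$$\mathbb E|\mathcal N_{s_1}F-\bar Y_{s_1}|\le C\sum_{k=1}^n\mathbb E\big|\mathcal N_{s_k}\bar Y_{s_{k+1}}-\bar Y_{s_k}\big| .\tag{14}$$

Consider one term, with $s=s_k$ and $t=s_{k+1}$. It compares the nested averages of $\bar Y_t$ along one continuation and of $Y_t$ along $r$ independent ones. We estimate it in two steps.

**Freezing the exponent.** For a bounded $Y$ known at level $t$, the value $\mathcal N_sY$ lies between the values of $\zeta^{-1}\log\mathbb E_se^{\zeta Y}$ at $\zeta_s$ and at $\zeta_t$. The derivative of this function of $\zeta$ is at most $C\,\mathbb E_s|Y-\mathbb E_sY|$.

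For two independent continuations $\omega,\omega'$ from $s$ to $t$, let

$$d_k(h)=\sup_f|\mathcal N_tf_h(\omega)-\mathcal N_tf_h(\omega')|.$$

Changing one argument at a time, both $\bar Y_t$ and $Y_t$ have mean deviation at most $\sum_i\mathbb E_sd_k(h_i)$. Replacing all the exponents between $s$ and $t$ by $\zeta_t$ thus costs at most $(C/n)\sum_i\mathbb Ed_k(h_i)$.

Use a $\gamma_1$-net, and apply (P2) to each of its members. This gives $\sum_k\mathbb Ed_k(h)\le2n\gamma_1+CR(\gamma_1)\sqrt n$. The total cost in (14) is therefore at most $C(\gamma_1+R(\gamma_1)/\sqrt n)$.

**Separating the copies.** It remains to compare $\mathbb E_se^{\zeta_t\bar Y_t}$ with $\mathbb E_s^{\otimes r}e^{\zeta_tY_t}$. We replace the arguments $i=r,\dots,2$ by independent copies, one at a time.

At step $i$, replace the field defined by the other arguments by its counterpart $g$ in a $\gamma_2$-net. This costs $C\gamma_2$. The change produced by step $i$ then becomes

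$$\sum_g\operatorname{Cov}_s\big(1_{\{\text{the counterpart is }g\}},\ e^{\zeta_t\mathcal N_tg_{h_i}}\big).$$

The indicator does not depend on $h_i$. By (13), the average of the absolute value of this sum is at most $R(\gamma_2)\sqrt c$.

The same separation, carried out from level 0 up to $s_1$ and including the factors $a_{h_i}$, compares

$$\mathbb E\Big[\prod_ia_{h_i}\,e^{\kappa\bar Y_{s_1}}\Big]\qquad\text{with}\qquad\mathbb E^{\otimes r}\Big[\prod_ia_{h_i}(\omega^i)\,e^{\kappa Y_{s_1}}\Big].$$

The exponents up to $s_1$ all equal $\kappa$. Hence the second expression is the integral in Proposition 5, and the first differs from the expectation there by at most a constant times (14). Averaging over the grid, the total error is at most

$$C\Big[\gamma_1+\frac{R(\gamma_1)}{\sqrt n}+n\gamma_2+nR(\gamma_2)\sqrt c\,\Big].$$

We choose $\gamma_1$, $n$, $\gamma_2$, $\alpha$, $\gamma$, $\epsilon$ and $\eta$, in this order. By (12) and the bounds of Section B.4, the error can be made smaller than $\delta$. This proves Proposition 5.
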